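\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\sd}{\underline{\delta}}
\newcommand{\ld}{\overline{\delta}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{A short existence proof for stochastic PDEs\\ with heavy-tailed noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chong's existence theorem for the nonlinear stochastic heat equation on $\R^d$ with heavy-tailed noise. It covers the full statement: Volterra kernels dominated by the heat kernel, noises with random characteristics, and the original stopping times. One application of the Cauchy--Schwarz inequality bounds the iterated integrals of the Picard scheme by products, and a single Picard sequence replaces the solving and pasting of truncated equations. We then show that the growth factor behind the difficulty disappears if, instead of stopping, one divides by a random weight. Consequently, a moment of any positive order for the large jumps is enough for existence.
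\end{abstract}

\section{Introduction}

This note concerns the existence of solutions to the \emph{stochastic heat equation}
\[
\partial_t Y(t,x)=\Delta Y(t,x)+\sigma(Y(t,x))\dot M(t,x),\qquad Y(0,x)=\psi(x),
\]
on $\R_+\times\R^d$, for a Lipschitz function $\sigma$, a bounded function $\psi$ and a noise $M$ with heavy-tailed jumps. As in \citet{Walsh86}, a solution is a random field satisfying
\begin{equation}\label{mild}
Y(t,x)=Y_0(t,x)+\int_0^t\!\int_{\R^d} g(t-s,x-y)\sigma(Y(s,y))\,M(\dd s,\dd y),
\end{equation}
where $g(t,x)=(4\pi t)^{-d/2}\ee^{-|x|^2/(4t)}\one_{\{t>0\}}$ and $Y_0(t,\cdot)=g(t,\cdot)*\psi$.

Suppose for the moment that $M$ is a pure-jump L\'evy noise whose L\'evy measure $\lambda$ satisfies
\begin{equation}\label{pq}
\int_{|z|\le1}|z|^p\,\lambda(\dd z)+\int_{|z|>1}|z|^q\,\lambda(\dd z)<\infty
\end{equation}
with $0<q\le p\le 2$ and $p<1+2/d$, and that $M$ has no drift if $p<1$. When $q=p$, Picard iteration in $L^p$ solves \eqref{mild}; see \citet{SLB98} and \citet{ChongV}. Stable noise, however, forces $q<p$. On a bounded domain one can then stop at the first large jump \citep{Balan14}, but on $\R^d$ there is no first one.

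\citet[Theorem~3.1]{Chong} proved that a solution on $\R^d$ exists if $q>p/(2+2/d-p)$. He stops at the first jump exceeding a level $Nh(y)$ that grows polynomially in the position $y$. Each Picard step then costs an unbounded factor $h(y)^{p-q}$, and the main work is to control $n$ such factors at once. His proof expands the $n$-th iterate into $2^n$ terms, applies H\"older's inequality with $n$ factors, evaluates Gaussian moments and Dirichlet integrals, and compares the resulting Gamma functions. This solves one truncated equation for each $N$. An auxiliary uniqueness statement then allows the solutions to be pasted together.

For linear $\sigma$, \citet{BCL23} later obtained existence under a logarithmic moment condition on the large jumps, by means of the chaos expansion. For general $\sigma$, the closest recent work is \citet{Jimenez26}, who studies uniqueness for L\'evy noise and quotes Chong's theorem for existence. Step~3 of his proof shows that convolution with the truncated noise is a contraction in a space--time $L^p$-norm weighted by a time-dependent heat kernel; weights of a related kind appear in \citet{HL15}. This suggests another route to existence. It would give a fixed point for almost every $(t,x)$, after which one would still have to obtain the equation and the moment bounds at every point and to remove the truncation.

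In Theorem~\ref{main} we reprove Chong's theorem in its full generality. We keep his stopping times and his one-step moment bound, both of which are proved below, and replace the rest by two observations. First, all $n$ points of an iterated integral lie in one ball whose radius is controlled by the Gaussian exponent. After this bound, the integral is a product of $n$ equal elementary factors (Lemma~\ref{chain}). Second, the iteration can be run for the untruncated equation, with the stopping times entering only the estimates. So we need no weighted space, no uniqueness statement and no pasting.

Theorem~\ref{allq}, which is not needed for Theorem~\ref{main}, goes further. A random weight removes the factor $h^{p-q}$ altogether, and existence follows for every $q>0$. We know of no earlier proof of this for general Lipschitz $\sigma$.

\section{Preliminaries}

The setting is that of \citet{Chong}. We work on a filtered probability space satisfying the usual conditions. A random field on $\R_+\times\R^d$ is \emph{predictable} if it is measurable for the product of the predictable $\sigma$-field and the Borel $\sigma$-field of $\R^d$, and similarly if there is a further variable. The noise is an \emph{It\^o basis}
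\begin{equation}\label{noise}
\begin{split}
M(\dd t,\dd x)={}&b(t,x)\,\dd t\,\dd x+\rho(t,x)\,W(\dd t,\dd x)\\
&+\int_E\sd(t,x,z)\,(\pf-\qf)(\dd t,\dd x,\dd z)+\int_E\ld(t,x,z)\,\pf(\dd t,\dd x,\dd z),
\end{split}
\end{equation}
where, relative to the given filtration,
\begin{itemize}
\item $W$ is a Gaussian space--time white noise;
\item $\pf$ is a Poisson random measure with intensity $\qf=\dd t\,\dd x\,\lambda(\dd z)$, for a $\sigma$-finite measure $\lambda$ on a Polish space $E$;
\item $b$, $\rho$ and $\delta$ are predictable, $\sd=\delta\one_{\{|\delta|\le1\}}$ and $\ld=\delta\one_{\{|\delta|>1\}}$.
\end{itemize}
We fix exponents $0<q\le p\le2$ and suppose that there are stopping times $\tau_N$, constants $\beta_N$ and deterministic measurable functions $j_N\ge0$ with the following properties.
\begin{itemize}
\item[M1.] $0<\tau_N\uparrow\infty$ a.s.
\item[M2.] $\int_E j_N\,\dd\lambda<\infty$.
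\item[M3.] For $t\le\tau_N$ we have $|b|,\rho^2\le\beta_N$ and $|\sd|^p+|\ld|^q\le j_N(z)$.
\item[M4.] If $p<2$, then $\rho\equiv0$. If $p<1$, then also $b=\int_E\sd\,\dd\lambda$, so that $M=\int_E\delta\,\dd\pf$.
\end{itemize}
Condition M4 is called A5 in \citet{Chong}.

\begin{Example}
L\'evy noise corresponds to $E=\R$, $\delta(t,x,z)=z$ and constant $b$ and $\rho$. Under \eqref{pq}, it satisfies M1--M3 with $\tau_N=\infty$.
\end{Example}

The symbol $\int_0^t\!\int$ denotes integration over $(0,t)\times\R^d$ or $(0,t)\times\R^d\times E$; the endpoint $t$ is always excluded. We use the stochastic integral of \citet{BJ83}, but need only its basic properties. For predictable $H$ let
\[
S_t(H,M):=\int_0^t\!\!\int\big(|Hb|+|H\rho|^2\big)\,\dd y\,\dd s+\int_0^t\!\!\int|H\sd|^p\,\dd\qf+\int_0^t\!\!\int|H\ld|\,\dd\pf
\]
if $p\ge1$, and $S_t(H,M):=\int_0^t\!\int|H\delta|\,\dd\pf$ if $p<1$. If $S_t(H,M)<\infty$ a.s., then $\int_0^t\!\int H\,\dd M$ exists. It is computed term by term from \eqref{noise} if $p\ge1$, and as a sum over the atoms of $\pf$ if $p<1$. It commutes with stopping and obeys the dominated convergence theorem; see \citet{Walsh86} and \citet[Chapter~II]{JS03}.

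The following type of estimate goes back to \citet{SLB98}. Put $g_p:=g^p+g\one_{\{p\ge1\}}$ and
\[
A_M:=\rho^2+\int_E|\delta|^p\,\dd\lambda+\one_{\{p\ge1\}}\Big(|b|+\int_E|\ld|\,\dd\lambda\Big)^p .
\]

\begin{Lemma}\label{classic}
Let $M$ be any It\^o basis satisfying M4, let $t\le T$ and $x\in\R^d$, and let $H$ and $F\ge0$ be predictable with $|H(s,y)|\le g(t-s,x-y)F(s,y)$. If the right-hand side below is finite, then $S_t(H,M)<\infty$ a.s.\ and
\[
\E\Big[\sup_{u\le t}\Big|\int_0^u\!\!\int H\,\dd M\Big|^p\Big]\le C_{p,T}\int_0^t\!\!\int g_p(t-s,x-y)\,\E\big[(F^pA_M)(s,y)\big]\,\dd y\,\dd s .
\]
\end{Lemma}

\begin{proof}
If $p<1$, take expectations in $(\int_0^t\!\int|H\delta|\,\dd\pf)^p\le\int_0^t\!\int|H\delta|^p\,\dd\pf$.

Let $p\ge1$ and $B:=|b|+\int_E|\ld|\,\dd\lambda$. Since $\int_0^t\!\int g=t$, Jensen's inequality gives
\[
\Big(\int_0^t\!\!\int|H|B\,\dd y\,\dd s\Big)^p\le t^{p-1}\int_0^t\!\!\int g(t-s,x-y)\,(FB)^p(s,y)\,\dd y\,\dd s .
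\]
Hence $\E[S_t(H,M)]<\infty$, and we may compensate the large jumps. The resulting drift is bounded by the last display. By the Burkholder--Davis--Gundy inequality and the subadditivity of $a\mapsto a^{p/2}$, the integral of $H\delta$ against $\pf-\qf$ contributes at most $C_p\,\E\int_0^t\!\int|H\delta|^p\,\dd\qf$. The Gaussian part occurs only if $p=2$, and contributes at most $4\,\E\int_0^t\!\int|H\rho|^2\,\dd y\,\dd s$.
\end{proof}

Given a Borel kernel $G$ and a predictable field $\phi$, we write
\[
I\phi(t,x):=\int_0^t\!\!\int G(t,x;s,y)\phi(s,y)\,M(\dd s,\dd y).
\]
If this integral exists for all $(t,x)$, it has a predictable version, which we always use. We recall the standard reason \citep[cf.][Lemma~6.2]{ChongV}. If $\phi$ is bounded with bounded support and $G=G_1(t,x)G_2(s,y)$ with bounded factors, then $I\phi$ is $G_1$ times a left-continuous adapted process. Having a predictable version is preserved under pointwise limits in probability, because an a.s.\ convergent subsequence can be selected measurably in $(t,x)$ \citep{SY78}. The monotone class and dominated convergence theorems give the general case.

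For a stopping time $\tau$, a predictable field $\phi$ belongs to $B^p(\tau)$ if $\E[|\phi(t,x)|^p\one_{\{t\le\tau\}}]$ is bounded on $[0,T]\times\R^d$ for every $T$. It belongs to $B^p_{\mathrm{loc}}(\tau)$ if this function is bounded on bounded subsets of $\R_+\times\R^d$. Constants $C$ may change between occurrences. They may depend on the data and on $N$ and $T$, but never on $n$, $t$, $x$ or $\phi$.

\section{Main results}

We consider the \emph{stochastic Volterra equation}
\begin{equation}\label{volterra}
Y=Y_0+I\sigma(Y),
\end{equation}
which for $G(t,x;s,y)=g(t-s,x-y)$ is \eqref{mild}. A \emph{solution} is a predictable field $Y$ such that, for every $(t,x)$, the integral exists and \eqref{volterra} holds a.s. The hypotheses are as follows.
\begin{itemize}
\item[A1.] $Y_0\in B^p(\tau_N)$ for all $N$.
\item[A2.] $\sigma$ is globally Lipschitz.
\item[A3.] For each $T$ there is $C$ with $|G(t,x;s,y)|\le Cg(t-s,x-y)$ whenever $s,t\le T$.
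\item[A4.] $p<1+2/d$ and $q>p/(2+2/d-p)$.
\end{itemize}
Put $\kappa:=1-d(p-1)/2$. Then A4 says that $\kappa>0$ and $d(p-q)/(2q)<\kappa$. As in Chong's proof, we fix any $\eta$ with
\begin{equation}\label{eta}
\eta>d/q\qquad\text{and}\qquad\gamma:=\eta(p-q)/2<\kappa,
\end{equation}
set $h(y):=1+|y|^\eta$, and define the stopping times
\begin{equation}\label{tau}
\tau(N):=\inf\Big\{t\ge0\colon\int_0^t\!\!\int\one_{\{|\ld(s,y,z)|>Nh(y)\}}\,\pf(\dd s,\dd y,\dd z)\ne0\Big\}\wedge\tau_N .
\end{equation}

\begin{Theorem}[Chong]\label{main}
Assume M1--M4 and A1--A4. Then $\tau(N)\uparrow\infty$ a.s., and \eqref{volterra} has a solution that lies in $B^p_{\mathrm{loc}}(\tau(N))$ for all $N\in\N$.
\end{Theorem}

The first two lemmas are versions of Lemmas~3.2 and~3.3 of \citet{Chong}. For the stopping times, a first moment bound suffices.

\begin{Lemma}\label{stop}
We have $\tau(N)\uparrow\infty$ a.s.
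\end{Lemma}

\begin{proof}
The sequence is nondecreasing. If $N\ge L$ and $\tau(N)<T\wedge\tau_L$, then by M3 there is an atom $(s,y,z)$ of $\pf$ with $s<T$ and $j_L(z)>N^qh(y)^q$. Bounding the expected number of such atoms by Markov's inequality, we get
\[
\PP[\tau(N)<T\wedge\tau_L]\le TN^{-q}\int_{\R^d}h(y)^{-q}\,\dd y\int_Ej_L\,\dd\lambda .
\]
Since $\eta q>d$, this tends to $0$ as $N\to\infty$. So $\lim_N\tau(N)\ge T\wedge\tau_L$ a.s.\ for all $T$ and $L$.
\end{proof}

To state the one-step bound, let $c:=(p\wedge1)/8$ and $k(r,x):=r^{-dp/2}\ee^{-c|x|^2/r}$. The formula for $g$ shows that
\begin{equation}\label{gk}
g_p(r,x)\le C\ee^{-c|x|^2/r}k(r,x)\le Ck(r,x),\qquad 0<r\le T .
\end{equation}
For a predictable field $\phi$ and a Borel function $f\ge0$, define
\begin{align*}
m_N[\phi](t,x)&:=\E\big[|\phi(t,x)|^p\one_{\{t\le\tau(N)\}}\big],\\
Kf(t,x)&:=\int_0^t\!\!\int k(t-s,x-y)\,h(y)^{p-q}f(s,y)\,\dd y\,\dd s .
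\end{align*}

\begin{Lemma}\label{step}
Let $t\le T$ and $x\in\R^d$. If $Km_N[\phi](t,x)<\infty$ for all $N$, then $I\phi(t,x)$ exists and
\[
m_N[I\phi](t,x)\le C\,Km_N[\phi](t,x).
\]
\end{Lemma}

\begin{proof}
Let $M^N$ be obtained from $M$ by replacing $\delta$ with $\delta\one_{\{|\delta|\le Nh\}}$. If $1<a\le Nh$, then $a^p\le a^q(Nh)^{p-q}$. For $p\ge1$, taking $p$-th roots also gives $a\le a^q(Nh)^{(p-q)/p}$. By M2 and M3, therefore, $A_{M^N}\le Ch^{p-q}$ up to time $\tau_N$.

Put $H:=G(t,x;\cdot,\cdot)\phi$ and $H^N:=H\one_{\{s\le\tau(N)\}}$. By A3, Lemma~\ref{classic} and \eqref{gk}, we have $S_t(H^N,M^N)<\infty$ a.s.\ and
\[
\E\Big[\Big|\int_0^t\!\!\int H^N\,\dd M^N\Big|^p\Big]\le C\,Km_N[\phi](t,x).
\]
On the event $\{t\le\tau(N)\}$, neither the stopping nor the removal of jumps has any effect during $(0,t)$, so $S_t(H,M)=S_t(H^N,M^N)$ there. By Lemma~\ref{stop}, the union of these events has probability one. Thus $I\phi(t,x)$ exists, and on $\{t\le\tau(N)\}$ it equals $\int_0^t\!\int H^N\,\dd M^N$.
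\end{proof}

We come to the main step. It rests on the familiar fact that the energy of a path controls its maximal displacement.

\begin{Lemma}\label{chain}
For all $T$ and $R$ there is $C=C(T,R)$ such that
\[
K^n1(t,x)\le\big(Cn^{\gamma-\kappa}\big)^n,\qquad n\ge1,\quad t\le T,\quad|x|\le R .
\]
\end{Lemma}

\begin{proof}
The quantity $K^n1(t,x)$ is an integral over $t=t_0>t_1>\dots>t_n>0$ and $x_1,\dots,x_n\in\R^d$. With $x_0=x$, substitute $t_i=t_{i-1}-r_i$ and $x_i=x_{i-1}+\sqrt{r_i}\,\xi_i$, and write $\xi=(\xi_1,\dots,\xi_n)\in\R^{dn}$. Then
\[
K^n1(t,x)=\int_{\R_+^n}\int_{\R^{dn}}\one_{\{r_1+\dots+r_n<t\}}\,\ee^{-c|\xi|^2}\prod_{i=1}^nr_i^{\kappa-1}h(x_i)^{p-q}\,\dd\xi\,\dd r .
\]
By the Cauchy--Schwarz inequality, $|x_i-x|\le\sum_l\sqrt{r_l}\,|\xi_l|\le\sqrt T\,|\xi|$ for every $i$. Hence
\[
h(x_i)^{p-q}\le C(1+|\xi|^2)^\gamma\le Cn^\gamma\big(1+|\xi|^2/n\big)^\gamma\le Cn^\gamma\ee^{c|\xi|^2/(2n)} .
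\]
The indicator is at most $\prod_i\ee^{T-nr_i}$. After these two bounds the integral factorizes:
\[
K^n1(t,x)\le\Big(Cn^\gamma\int_0^\infty r^{\kappa-1}\ee^{T-nr}\,\dd r\int_{\R^d}\ee^{-c|\zeta|^2/2}\,\dd\zeta\Big)^n .
\]
By scaling, the integral in $r$ is a constant times $n^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $Y^0:=Y_0$ and $Y^{n+1}:=Y_0+I\sigma(Y^n)$. This sequence does not depend on $N$. By A1 and A2, $m_N[\sigma(Y_0)]\le C$ on $[0,T]\times\R^d$. Since $Y^{n+1}-Y^n=I(\sigma(Y^n)-\sigma(Y^{n-1}))$ and each $K^n1$ is finite, Lemma~\ref{step} and A2 show by induction that all $Y^n$ are well defined and that
\[
m_N[Y^n-Y^{n-1}]\le C^nK^n1\quad\text{on }[0,T]\times\R^d,\qquad n\ge1 .
\]
Let $D_n:=\sum_{i>n}|Y^i-Y^{i-1}|$. As $D_n\le\sup_{i>n}2^i|Y^i-Y^{i-1}|$, we obtain
\begin{equation}\label{tails}
m_N[D_n]\le\sum_{i>n}(2^pC)^iK^i1,\qquad Km_N[D_n]\le\sum_{i>n}(2^pC)^iK^{i+1}1 .
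\end{equation}
Both series converge uniformly on bounded sets, by Lemma~\ref{chain} and \eqref{eta}.

In particular, $D_0(t,x)<\infty$ a.s.\ for each $(t,x)$, by Lemma~\ref{stop}. Define $Y:=\lim_nY^n$ where $D_0<\infty$, and $Y:=0$ elsewhere. Then $Y$ is predictable and $|Y-Y^n|\le D_n$. The first bound in \eqref{tails} with $n=0$, together with A1, gives $Y\in B^p_{\mathrm{loc}}(\tau(N))$. By the second bound, A2 and Lemma~\ref{step}, the integral $I(\sigma(Y)-\sigma(Y^n))(t,x)$ exists for every $(t,x)$ and tends to $0$ in probability. So $I\sigma(Y)$ exists, and letting $n\to\infty$ in $Y^{n+1}=Y_0+I\sigma(Y^n)$ yields \eqref{volterra}.
\end{proof}

The proof of Chong's theorem is now complete. The lower bound on $q$ served only to beat the factor $h^{p-q}$. Is this bound needed for existence? It is not, if we allow other stopping times.

\begin{Theorem}\label{allq}
Assume M1--M4, A1--A3 and $p<1+2/d$, with arbitrary $q\in(0,p]$. Then there are stopping times $\tau'(N)\uparrow\infty$ a.s.\ such that \eqref{volterra} has a solution that lies in $B^p_{\mathrm{loc}}(\tau'(N))$ for all $N\in\N$.
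\end{Theorem}

The idea is to measure $Y$ against a random weight which, at the position of each large jump, is multiplied by at least the size of that jump. Relative to this weight, all jumps have size at most one. The weight is built from a sum over chains of large jumps. Such sums, formed with the heat kernel, are the partition functions in \citet{BCL23}.

\begin{Lemma}\label{weight}
There is a finite predictable field $w\ge1$, nondecreasing and left-continuous in $t$ with $w(0,\cdot)=1$, such that a.s., for all $t$ and $x$,
\begin{align}
w(t,y)&\le\ee^{|x-y|}w(t,x)&&\text{for all }y\in\R^d,\label{w1}\\
|\ld(s,y,z)|\,w(s,y)&\le\ee^{|x-y|}w(t,x)&&\text{for all atoms $(s,y,z)$ of $\pf$ with $s<t$.}\label{w2}
\end{align}
\end{Lemma}

\begin{proof}
Define fields with values in $[1,\infty]$ by $U_0:=1$ and
\begin{equation}\label{U}
U_{n+1}(t,x):=1+\int_0^t\!\!\int\ee^{-q|x-y|}\,|\ld(s,y,z)|^q\,U_n(s,y)\,\pf(\dd s,\dd y,\dd z),
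\end{equation}
where $0\cdot\infty=0$. Each $U_n$ is adapted, is nondecreasing and left-continuous in $t$, and satisfies $U_n(t,y)\le\ee^{q|x-y|}U_n(t,x)$. In particular, it is predictable. With $a:=\int_{\R^d}\ee^{-q|y|}\,\dd y\int_Ej_N\,\dd\lambda$, the compensation formula and induction give
\[
\E\big[U_{n+1}(t,x)\one_{\{t\le\tau_N\}}\big]\le1+a\int_0^t\ee^{as}\,\dd s=\ee^{at}.
\]
The $U_n$ increase to a fixed point $U$ of \eqref{U} with the same properties. By M1, $U(t,0)<\infty$ a.s.\ for every integer $t$, so outside a null set $U$ is finite everywhere. Put $w:=U^{1/q}$, and $w:=1$ on the null set. Then \eqref{w1} holds, and \eqref{w2} follows by keeping a single atom in the equation for $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allq}]
(i) Let $\tilde K$ be the operator $K$ without the factor $h^{p-q}$, and put
\[
\tilde m_N[\phi](t,x):=\E\big[|\phi(t,x)/w(t,x)|^p\,\one_{\{t\le\tau_N\}}\big].
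\]
We claim that Lemma~\ref{step} holds with $\tilde m_N$ and $\tilde K$ in place of $m_N$ and $K$.

Let $M'$ be $M$ without its large jumps, and let $M'':=\int_E\one_{\{|\delta|>1\}}\,\dd\pf$ count these jumps. Up to time $\tau_N$ we have $\lambda(|\delta|>1)\le\int_Ej_N\,\dd\lambda$. Hence $M'$ and $M''$ are It\^o bases satisfying M4, with $A_{M'},A_{M''}\le C$ up to time $\tau_N$. Fix $t\le T$ and $x$ such that $\tilde K\tilde m_N[\phi](t,x)<\infty$ for all $N$. With the constant $C$ from A3, set $H:=G(t,x;\cdot,\cdot)\phi$ and
\[
H'(s,y):=\frac{H(s,y)}{w(s,x)}\one_{\{s\le\tau_N\}},\qquad
H''(s,y):=Cg(t-s,x-y)\,\ee^{|x-y|}\frac{|\phi(s,y)|}{w(s,y)}\one_{\{s\le\tau_N\}} .
\]
By \eqref{w1} we have $|H'|\le H''$, and by \eqref{gk} we have $\ee^{p|y|}g_p(r,y)\le Ck(r,y)$ for $r\le T$. So Lemma~\ref{classic} applies to $(H',M')$ and to $(H'',M'')$. Writing $Z_u:=\int_{(0,u]\times\R^d}H'\,\dd M'$, we get
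\begin{equation}\label{two}
\E\Big[\sup_{u<t}|Z_u|^p\Big]+\E\Big[\Big(\int_0^t\!\!\int H''\,\dd M''\Big)^p\Big]\le C\,\tilde K\tilde m_N[\phi](t,x).
\end{equation}

Now work on the event $\{t\le\tau_N\}$. For the large jumps, \eqref{w2} gives
\begin{equation}\label{large}
\int_0^t\!\!\int|H\ld|\,\dd\pf\le w(t,x)\int_0^t\!\!\int H''\,\dd M'' .
\end{equation}
Together with $|H|\le w(t,x)|H'|$ and $S_t(H',M')<\infty$, this shows that $S_t(H,M)<\infty$ a.s.\ on this event. As $N$ is arbitrary, $I\phi(t,x)$ exists. For the remaining part we integrate by parts, as in the proof of Kronecker's lemma. The process $V_s:=w(s+,x)$ is adapted, right-continuous and nondecreasing, and $V_{s-}=w(s,x)$. Therefore
\begin{equation}\label{small}
\Big|\int_0^t\!\!\int H\,\dd M'\Big|=\Big|\int_{(0,t)}V_{s-}\,\dd Z_s\Big|=\Big|V_{t-}Z_{t-}-\int_{(0,t)}Z_s\,\dd V_s\Big|\le2w(t,x)\sup_{u<t}|Z_u| .
\end{equation}
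Dividing \eqref{large} and \eqref{small} by $w(t,x)$ and using \eqref{two} proves the claim.

(ii) The function $\tilde K^n1$ does not depend on $x$, and the computation in Lemma~\ref{chain} with $\gamma=0$ bounds it by $(Cn^{-\kappa})^n$. The factor $w(t,x)^{-p}\one_{\{t\le\tau_N\}}$ in $\tilde m_N$ is at most $\one_{\{t\le\tau_N\}}$ and is a.s.\ positive for large $N$. Apart from Lemmas~\ref{step} and~\ref{chain}, these are the only properties of $\one_{\{t\le\tau(N)\}}$ used in the proof of Theorem~\ref{main}. That proof, read with $\tilde m_N$ and $\tilde K$, thus yields a solution $Y$ for which $\tilde m_N[Y]$ is bounded on $[0,T]\times\R^d$ for all $N$ and $T$.

Finally, the stopping times $\tau'(N):=\inf\{t\ge0\colon w(t,0)>N\}\wedge\tau_N$ increase to infinity a.s. By left-continuity and \eqref{w1}, we have $w(t,x)\le N\ee^{|x|}$ for $t\le\tau'(N)$. Hence
\[
\E\big[|Y(t,x)|^p\one_{\{t\le\tau'(N)\}}\big]\le C\ee^{p|x|},\qquad t\le T,\quad x\in\R^d.\qedhere
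\]
\end{proof}

When A4 holds, the two theorems produce the same solution, since both obtain it as the limit of the same Picard sequence.

\end{document}
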